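\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}[Thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Frat}{\mathrm{Frat}}

\title{The number of generators of the pro-$p$ Sylows\\ of all simple groups over local fields}
\author{Claude}
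\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an absolutely almost simple group over a local field $K$ whose residue field has $q=p^m$ elements. We compute the minimal number of topological generators of a maximal pro-$p$ subgroup of $G(K)$, with no assumption on $p$, on the rank, on the form or on the isogeny type of $G$. For simply connected $G$ this number is $m(r+1)+\eps$, where $r$ is the rank of $G$ over the maximal unramified extension of $K$. The integer $\eps\in\{0,1,2,3\}$ is given explicitly, and it vanishes when $q\geq5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is a non-Archimedean local field of any characteristic, with residue field $\kappa=\F_q$, where $q=p^m$. If $G$ is a semisimple $K$-group, the locally compact group $G(K)$ has maximal pro-$p$ subgroups, called pro-$p$ Sylows, and they are all conjugate \cite{L1}. We determine how many generators they need.

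\subsection{Minimal number of generators}

For a pro-$p$ group $P$, let $d(P)$ be the least cardinality of a set generating a dense subgroup. Suppose first that $G$ is simply connected. Then $G$ is a product of Weil restrictions of absolutely almost simple groups and $d$ is additive, so we may assume that $G$ is absolutely almost simple.

For split groups over $\F_q((t))$, and outside small characteristics, Capdeboscq and R\'emy \cite{CR} found $d(P)=m(l+1)$, where $l$ is the rank. Loisel \cite{L2} treated quasi-split groups of relative rank $l$ and absolute rank $n$. He proved that $d(P)$ is $m(l+1)$ or $m(n+1)$, according as the splitting field of the short roots is ramified or not. He assumes that $p\neq2$, that $p\neq3$ for the relative types $G_2$ and $BC_l$, and that the type is not $BC_1$. For $BC_1$ and $p\geq5$ he obtains $2m\leq d(P)\leq6m$ or $3m\leq d(P)\leq9m$. We remove all these hypotheses, including quasi-splitness.

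Let $\breve K$ be the completed maximal unramified extension of $K$, with Frobenius $\sigma$, and let $r$ be the rank of $G$ over $\breve K$. The local Dynkin diagram $\Pi$ of $G$ over $\breve K$ has $r+1$ vertices, and $\sigma$ acts on it \cite{Ti}. We attach two integers to $G$.

The first is combinatorial. If $r\geq2$ and $q=2$, let $\eps_1$ be the number of multiple edges of $\Pi$ having at least one end fixed by $\sigma$. If $r\geq2$ and $q=3$, let $\eps_1$ be the number of triple edges. Otherwise let $\eps_1=0$.

The second is arithmetic. In the table below, $\SU_n$ is the quasi-split group attached to a \emph{ramified} separable quadratic extension $L/K$, whose different is $\m_L^{s+1}$. We set $\eps_2=0$ in all cases not listed.
$$
\begin{array}{|l|l|c|}\hline
G&\text{Condition}&\eps_2\\\hline
\SL_2&q\in\{2,4\}\text{ and }2\in\m_K^2&2\\
\SL_1(D),\ D\text{ the quaternion division algebra}&K=\Q_2&2\\
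\SU_3&q=3&1\\
\SU_3&q=2\text{ and }s=1&1\\
\SU_3&q\in\{2,4\}\text{ and }s\geq2&2\\
\Sp_4&q=2\text{ and }2\in\m_K^2&1\\
\SU_4,\ \SU_5&q=2\text{ and }s\geq2&1\\\hline
\end{array}
$$

\begin{Thm}\label{thm:A}
Let $G$ be any absolutely almost simple simply connected $K$-group and let $P$ be a maximal pro-$p$ subgroup of $G(K)$. Then
$$d(P)=m(r+1)+\eps_1+\eps_2 .$$
In particular $d(P)=m(r+1)$ whenever $q\geq5$.
\end{Thm}

This is proved in Section \ref{sec:final}. For quasi-split $G$, the integer $r$ equals $l$ in the ramified case and $n$ in the unramified case. So Loisel's two formulas are instances of a single one, and his lower bounds in type $BC_1$ are the exact values.

Simple connectedness can be removed too. Let $G'=G/Z$, with $Z$ a central $K$-subgroup scheme. The cokernel $A\simeq H^1(K,Z)$ of $G(K)\to G'(K)$ is a compact abelian group of finite exponent, and it acts on $\Pi$. Let $A_p$ be its $p$-primary part.

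\begin{Thm}\label{thm:B}
Let $P'$ be a maximal pro-$p$ subgroup of $G'(K)$. If $p$ does not divide the order of $Z$, then $P'\simeq P$. Otherwise
$$d(P')=d(A_p)+m\,\mathrm{Card}(\Pi/A_p)+\eps_1'+\eps_2' .$$
Here $\eps'_1$ is the number of $A_p$-orbits on the edges counted by $\eps_1$. The integer $\eps'_2$ is $1$ if $G=\SU_4$, $Z=\mu_2$, $q=2$ and $s\geq2$, and is $0$ otherwise.
\end{Thm}

The term $d(A_p)$ may be infinite, for instance for $\mathrm{PGL}_p$ in characteristic $p$.

\subsection{Pro-\texorpdfstring{$p$}{p} Sylows and their Frattini subgroups}

By a \textbf{character} we always mean a continuous homomorphism to $\F_p$. The Frattini subgroup $\Frat(P)=\overline{P^p[P,P]}$ is the intersection of the kernels of the characters, and $d(P)$ is the dimension of the space $X$ of characters of $P$. We determine $X$, and hence $\Frat(P)$, in every case.

Besides \cite{CR,L2}, several cases were known. Cornut and Ray \cite{CoR} gave minimal generators of the pro-$p$ Iwahori subgroup of a split reductive group over $\Q_p$ for odd $p$, including $G_2$ at $p=3$; see also \cite[\S5]{Ko}. The anisotropic groups $\SL_1(D)$ belong to the work of Riehm \cite{Ri} on commutators of congruence subgroups, and we claim no novelty for them.

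For split groups with $p\leq3$, the closest works are those of Gastineau \cite{Ga} and Fam \cite{Fa}. They study the characters of the pro-unipotent radical of a parahoric subgroup which are trivial on the Moy--Prasad subgroup of depth $1$. For split groups, the characters counted by $\eps_1$ are of this kind. They come from the exceptional finite groups $B_2(2)$, $G_2(2)$ and $G_2(3)$ of Howlett \cite{Ho}. Those counted by $\eps_2$ are not of this kind, and they depend on the arithmetic of $K$ or $L$.

We use the commutation formulas of Bruhat and Tits in the form recalled in \cite{L2}. The separation of the factors of a commutator by rescaling its parameters is classical \cite{Ho,Fa}. The descent of the graded Lie ring from $\breve K$ to $K$ follows Prasad and Raghunathan \cite{PR}. For $p=2$ that Lie ring is not enough, and we add a second-order relation (Lemma \ref{lem:second}).

\subsection{Structure of the paper}

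We call $G$ \textbf{residually split} if $\sigma$ acts trivially on $\Pi$. Section \ref{sec:one} fixes notation and treats the residually split groups of rank $1$. Section \ref{sec:higher} treats those of higher rank. Section \ref{sec:descent} treats all other simply connected groups. Section \ref{sec:gen} collects the results and passes to $G'$.

\section{Root groups and rank \texorpdfstring{$1$}{1} subgroups}\label{sec:one}

Until Section \ref{sec:isogeny}, $G$ is absolutely almost simple and simply connected. For a complete discretely valued field $E$ we write $\cO_E$, $\m_E$, $\varpi_E$ for its integers, its maximal ideal and a uniformizer.

\subsection{Valued root groups datum}

The facts in this section are in \cite[\S6]{BT1}, \cite[\S\S4--5]{BT2} and \cite{Ti}; see also \cite{KP}.

Let $k$ be the residue field of $\breve K$. Choose a $K$-torus $S$ which is maximal split over $\breve K$ and whose apartment contains a $\sigma$-stable alcove $\bc$. Over $\breve K$ the group $G$ is quasi-split, with maximal torus $T=\mathcal Z_G(S)$ and root system $\Phi$. Let $L/\breve K$ be the splitting field of the short roots. It is totally ramified of degree $e\leq3$, and we normalize the valuation $\omega$ by $\omega(L^\times)=\Z$.

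From now on a \textbf{root} is an affine function $\psi=a+l$ which vanishes on a wall and whose gradient $a$ lies in the set $\Phi_{\rm nd}$ of non-divisible elements of $\Phi$. For a suitable origin and scale, the set of roots is
$$\Psi=\{a+l:\ l\in\Z\text{ if $a$ is short},\ l\in e\Z\text{ if $a$ is long}\}.$$
In type $BC_r$ the multipliable elements count as short. Our convention then rescales some affine roots of \cite{Ti}, but changes neither the walls nor the multiplicities of the edges. A root is positive if it is positive on $\bc$, and $\Pi$ is the set of simple roots. We write $\psi^+$ for the smallest root larger than $\psi$ with the same gradient.

Let $U_\psi$ be the subgroup of $U_a(\breve K)$ fixing the half-apartment $\psi\geq0$. Then $\g_\psi=U_\psi/U_{\psi^+}$ is a line over $k$. For $j\geq1$, let $\breve T_j$ be the group of $t\in T(\breve K)$ such that $\omega(\rho(t)-1)\geq j$ for all $\rho\in X^*(T)$. Since $G$ is simply connected, $\breve T_j$ is the direct product, over a basis of $\Phi$, of the images under the coroots $a^\vee$ of the corresponding groups of principal units.

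The group $\breve P$ generated by $\breve T_1$ and the $U_\psi$, for $\psi>0$, has an Iwahori factorization. The group $P=\breve P^\sigma$ is a maximal pro-$p$ subgroup of $G(K)$ \cite{L1}. There is a natural surjection $\breve P\to\n_1=\bigoplus_{\alpha\in\Pi}\g_\alpha$, whose kernel we call $\breve P_2$. Put $T_1=\breve T_1^\sigma$ and $P_2=\breve P_2^\sigma$. By Lang's theorem, $P/P_2=\n_1^\sigma\simeq\kappa^{r+1}$. So the space $X_1$ of characters trivial on $P_2$ has dimension $m(r+1)$. We put
$$\eps=\dim X/X_1,$$
and we have to prove that $\eps=\eps_1+\eps_2$.

\paragraph{Commutation relations.}
If $\Phi$ is reduced, $U_a$ is parametrized by $L$ for short $a$ and by $\breve K$ for long $a$, and $U_{a+l}=\{x_a(y):\omega(y)\geq l\}$. In type $BC_r$, the long elements of $\Phi_{\rm nd}$ are parametrized by $L$. The short ones are parametrized by the pairs $(u,v)$ with $u\bar u=v+\bar v$, filtered by $\omega(v)$.

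The following is the list of non-trivial commutators $[x_a(y),x_b(z)]$ for non-proportional $a,b\in\Phi_{\rm nd}$ (\cite[Annexe A]{BT2}, \cite[\S4.1]{L2}). We omit signs and conjugations of the parameters, which will play no role.
\begin{itemize}
\item[(R1)] Equal lengths, angle $2\pi/3$, not short in $G_2$: \ $x_{a+b}(yz)$.
\item[(R2)] $a$ short, $b$ long, angle $3\pi/4$: \ $x_{a+b}(yz)\,x_{2a+b}(\N(y)z)$. In type $BC_r$, with $(y,y')$ in place of $y$: \ $x_{a+b}(yz,y'\N(z))\,x_{2a+b}(y'z)$.
\item[(R3)] Orthogonal and short, with $a+b\in\Phi$: \ $x_{a+b}(\Tr(yz))$. In type $BC_r$ this becomes $x_{a+b}(yz)$, where $y,z$ are the first coordinates. In type $BC_r$, two orthogonal long elements with $a+b\in\Phi$ give $x_{(a+b)/2}(0,yz-\bar y\bar z)$.
\end{itemize}
If $e=1$, read $\N(y)=y^2$ and $\Tr(y)=2y$. In type $G_2$, put $\Theta(y)=\N(y)/y$ and $y*z=\Theta(y+z)-\Theta(y)-\Theta(z)$; here, if $e=1$, read $\N(y)=y^3$ and $\Tr(y)=3y$. Dots stand for parameters that we shall not need.
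\begin{itemize}
\item[(R4)] $a$ short, $b$ long, angle $5\pi/6$: \ $x_{a+b}(yz)\,x_{2a+b}(\Theta(y)z)\,x_{3a+b}(\N(y)z)\,x_{3a+2b}(\cdots)$.
\item[(R5)] Short, angle $\pi/3$: \ $x_{a+b}(\Tr(yz))$.
\item[(R6)] Short, angle $2\pi/3$: \ $x_{a+b}(y*z)\,x_{2a+b}(\cdots)\,x_{a+2b}(\cdots)$.
\end{itemize}
Opposite root groups generate a group $\SL_2$ or $\SU_3$. In $\SL_2$ we have
\begin{equation}\label{eq:sl2}
x_+(y)\,x_-(z)=x_-(z/t)\,a^\vee(t)\,x_+(y/t),\qquad t=1+yz .
\end{equation}
In $\SU_3$ we take
$$x_+(u,v)=\begin{pmatrix}1&-\bar u&-v\\0&1&u\\0&0&1\end{pmatrix},\qquad x_-(u,v)=\begin{pmatrix}1&0&0\\u&1&0\\-v&-\bar u&1\end{pmatrix},$$
and $a^\vee(t)=\mathrm{diag}(t,\bar t/t,1/\bar t)$. Then, with $t=1-\bar uu'+vv'$,
\begin{equation}\label{eq:su3}
x_+(u,v)\,x_-(u',v')=x_-\Big(\frac{u'-uv'}{t},\frac{v'}t\Big)\,a^\vee(t)\,x_+\Big(\frac{u-\bar vu'}{\bar t},\frac vt\Big).
\end{equation}

\subsection{Characters of a residually split group}

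In the rest of Section \ref{sec:one} and in Section \ref{sec:higher}, $G$ is residually split. Then $S$ is $K$-split, and all the above holds over $K$, with $L/K$ totally ramified. We use the same notation for the groups of $K$-points.

\begin{Lem}\label{lem:pres}
Characters of $T_1$ and of the groups $P\cap U_a$, for $a\in\Phi_{\rm nd}$, extend to a character of $P$ if and only if they respect the conjugation by $T_1$, the relations {\rm(R1)--(R6)}, and the relation \eqref{eq:sl2} or \eqref{eq:su3} for each pair $\pm a$. The extension is unique.
\end{Lem}

\begin{proof}
Let $\widetilde P$ be the group generated by these groups subject to these relations, including the trivial commutation relations. For an ordering of $\Phi$, the positive root groups generate a subgroup $U^+$ of $\widetilde P$ which is their product, and similarly for $U^-$. By \eqref{eq:sl2} or \eqref{eq:su3} and its inverse, the set $U^-T_1U^+$ does not change when the ordering is changed by a simple reflection. So this set is independent of the ordering. It is therefore stable under left multiplication by every generator, and equals $\widetilde P$. The Iwahori factorization now gives $\widetilde P\simeq P$.
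\end{proof}

We say that a character $\chi$ \textbf{kills} a positive root $\psi$ if $\chi(U_\psi)=0$. It then kills $\psi^+$. We write $\psi\sim\psi'$ if $\chi$ kills both or neither.

The same equation will occur in both rank $1$ cases.

\begin{Lem}\label{lem:eq}
Let $p=2$. Consider the triples of additive maps $C,f,g:\kappa\to\F_2$ such that $C(y^2w)=f(y^4w)+g(yw)$ for all $y,w\in\kappa$. If $q=2$, they are the triples with $C=f+g$. If $q=4$, they are those with $C=0$ and $f=g$. If $q\geq8$, there is only the zero triple.
\end{Lem}

\begin{proof}
Through the trace form, $C,f,g$ correspond to $c_1,c_2,c_3\in\kappa$, and the condition says that $c_1y^2=c_2y^4+c_3y$ for all $y\in\kappa$.
\end{proof}

If a local field $E$ has residue field $\F_2$, we denote by $\theta_E$ the character of $1+\m_E$ with kernel $1+\m_E^2$.

\subsection{The reduced case}

\begin{Prop}\label{prop:sl2}
For $G=\SL_2$ we have $\eps=\eps_2$.

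If $q=2$ and $2\in\m_K^2$, every pair of characters of the two groups $U_\alpha/U_{\alpha^{++}}\simeq\F_2^2$, for $\alpha\in\Pi$, extends to $P$. On $T_1$, the extension is $\theta_K$ if it kills exactly one of the two roots $\alpha^+$, and is $0$ otherwise.
\end{Prop}

\begin{proof}
A character gives additive characters $\chi_+$ of $\cO_K$ and $\chi_-$ of $\m_K$, and a character $C$ of $1+\m_K$. Let $J$ be the ideal generated by $p$ and the $t^2-1$, for $t\in1+\m_K$. The relations say that $\chi_+(J)=\chi_-(J\m_K)=0$ and that
$$C(1+yz)=\chi_+\Big(\frac{y^2z}{1+yz}\Big)+\chi_-\Big(\frac{yz^2}{1+yz}\Big)\qquad(y\in\cO_K,\ z\in\m_K).$$
If $2\notin\m_K^2$, then $J=\m_K$, so $C=0$ and $\eps=0$.

Otherwise $p=2$ and $J=\m_K^2$. The maps $f(w)=\chi_+(\varpi_Kw)$ and $g(w)=\chi_-(\varpi_K^2w^2)$ are additive on $\kappa$. The relation shows that $C$ is trivial on $1+\m_K^2$. After replacing $(y,z)$ by $(y^2,\varpi_Kw)$, it becomes the equation of Lemma \ref{lem:eq}. Since $\cO_K/\m_K^2$ has exponent $2$, every solution comes from a character.
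\end{proof}

\subsection{The non-reduced case}

Let $G=\SU_3$, and write $\m=\m_L$ and $\varpi=\varpi_L$. We have $s=0$ if and only if $p\neq2$. We recall from \cite[V.3]{Se} that
\begin{equation}\label{eq:tr}
\Tr(\m^j)=\m_K^{\lfloor(j+s+1)/2\rfloor},\qquad\omega(\bar w-w)\geq\omega(w)+s,
\end{equation}
with equality in the second formula if $\omega(w)$ is odd. So there is $\lambda\in L$ with $\Tr(\lambda)=1$ and $\omega(\lambda)=-s$. The non-zero elements of $L^0=\ker\Tr$ have valuation congruent to $s+1$ modulo $2$.

Put $x_\pm[u,z]=x_\pm(u,\lambda\N(u)+z)$ for $z\in L^0$. The two simple root groups are
\begin{align*}
U_+&=\{x_+[u,z]:\ u\in\cO_L,\ z\in Z_+\},&Z_+&=L^0\cap\m^{1-s},\\
U_-&=\{x_-[u,z]:\ u\in\m^{s+1},\ z\in Z_-\},&Z_-&=L^0\cap\m^{s+1}.
\end{align*}
The group law is $[u,z][u',z']=[u+u',z+z'+c(u,u')]$, where $c(u,u')=\bar\lambda\bar uu'-\lambda u\bar u'$. By \eqref{eq:tr}, $\omega(c(u,u'))\geq\omega(uu')$. The commutator of these two elements is $[0,\bar uu'-u\bar u']$. Conjugation by $a^\vee(t)$ sends $[u,z]$ to $[\tau u,\N(\tau)z]$, where $\tau=\bar t^2/t$ on $U_+$ and $\tau=\bar t/t^2$ on $U_-$.

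In \eqref{eq:su3}, take $u'=0$ and $v'\in Z_-$, and take either $(u,v)=(1,\lambda)$, or $u=0$ and $v\in Z_+$. The resulting $t=1+vv'$ represent all classes of $(1+\m^j)/(1+\m^{j+1})$, for odd $j$ in the first case and for even $j$ in the second. Hence $U_+$ and $U_-$ generate $P$ topologically.

\begin{Prop}\label{prop:su3}
For $G=\SU_3$ we have $\eps=\eps_2$.

If $q=2$ and $s\geq2$, the last assertions of Proposition \ref{prop:sl2} hold with $\theta_L$ in place of $\theta_K$. If $s=1$, every character kills $\alpha^+$, where $U_\alpha=U_+$.
\end{Prop}

\begin{proof}
Write $\chi(x_\pm[u,z])=A_\pm(u)+E_\pm(z)$ and $C=\chi\circ a^\vee$. The maps $E_\pm$ are additive, and
$$A_\pm(u)+A_\pm(u')=A_\pm(u+u')+E_\pm(c(u,u')).$$
Let $[u_1,z_1]$ and $[u'_1,z'_1]$ be the parameters of $x_+$ and $x_-$ on the right of \eqref{eq:su3}, and let $[u,z]$ and $[u',z']$ be those on the left.

\textbf{First case: $p=2$.} We claim that $A_\pm$ are additive, that
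\begin{equation}\label{eq:van}
E_\pm(\m_KZ_\pm)=0,\qquad A_+(\m)=0,\qquad A_-(\m^{s+2})=0,
\end{equation}
and that $E_+=0$ if $s=1$. Take $t=1+\varpi$, so that $\omega(\tau-1)=1$.

If $s\geq2$, then $\N(\tau)-1$ is a uniformizer of $K$, so torus invariance gives $E_\pm(\m_KZ_\pm)=0$. Thus $E_\pm$ vanishes on the values of $c$, and $A_\pm$ is additive. Torus invariance then gives the rest of \eqref{eq:van}.

If $s=1$, the commutators of $U_+$ fill $\m_KZ_+$. So $A_+(u+u')=A_+(u)+A_+(u')$ for $u'\in\m$, and torus invariance gives $A_+(\m)=0$. Hence $0=2A_+(u)=E_+((\bar\lambda-\lambda)\N(u))$ for all $u\in\cO_L$. As $\bar\lambda-\lambda$ is a unit, $E_+=0$. The same argument applies to the subgroup of $U_-$ given by $u\in\varpi_K\cO_L$ and $z\in\varpi_K^2Z_+=\m_KZ_-$. This proves the claim.

Conversely, all data satisfying the claim define $T_1$-invariant characters of $U_\pm$. It remains to express \eqref{eq:su3}. We have $\omega(\bar uu')\geq2$ and $\omega(\bar vu')\geq1$. Hence $u_1\equiv u$ modulo $\m$, so $\N(u_1)\equiv\N(u)$ modulo $\m^2$, and
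\begin{align*}
t&\equiv1+\lambda\N(u)z'\pmod{\m^2},&z_1&\equiv z-\lambda^2\N(u)^2z'\pmod{\m^{2-s}},\\
u'_1&\equiv u'-uz'\pmod{\m^{s+2}},&z'_1&\equiv z'\pmod{\m^{s+2}}.
\end{align*}
View $E_+$ as a function on $\m^{1-s}/\m^{2-s}\simeq Z_+/\m_KZ_+$. The relation becomes
$$C(t)=E_+(\lambda^2\N(u)^2z')+A_-(uz').$$
The right side vanishes if $u=0$ or $z'\in\m_KZ_-$. By the paragraph preceding the proposition, $C$ is therefore trivial on $1+\m^2$. Since $\N(u)\equiv u^2$ modulo $\m$, we obtain the equation of Lemma \ref{lem:eq} for $(C,E_+,A_-)$. The maps $A_+$ and $E_-$ are unconstrained and account for $X_1$. So $\eps$ is the dimension of the space of solutions, with the extra condition $f=0$ if $s=1$. This is $\eps_2$.

\textbf{Second case: $p\neq2$.} Take $\lambda=\frac12$ and $\bar\varpi=-\varpi$. The commutators give $E_+=0$ and $E_-(\m_KZ_-)=0$, so $A_\pm$ are additive. Conjugation by $t\in1+\m_K$ gives $A_+(\m^2)=A_-(\m^3)=0$. For $t=1+y\varpi$ with $y\in\cO_L$, the multiplier on $U_+$ is $\tau\equiv1-3y\varpi$ modulo $\m^2$. So $A_+(\m)=0$ if $p\geq5$, while for $p=3$ the torus imposes nothing more. As $z'_1\equiv z'$ modulo $\m^2$, the relation \eqref{eq:su3} reads
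$$C(t)=A_+(u-u_1)+A_-(u'-u'_1).$$
Taking $u=1$, $u'\in\m^2$, $z=z'=0$ gives $C(1+\m^2)=0$. Taking then $u\in\m$, $u'=z=0$, $z'=\varpi$ gives $A_-(\m^2)=0$.

In general, let $y,y',w\in\kappa$ be the residues of $u$, $u'/\varpi$, $z'/\varpi$. Expanding \eqref{eq:su3} modulo $\m^2$, we get
$$C\big(1+(\tfrac12y^2w-yy')\varpi\big)=A_+\big((\tfrac32y^2y'-\tfrac12y^3w)\varpi\big)+A_-(yw\varpi).$$
The term $\frac32y^2y'$ contributes nothing, whether $p=3$ or $p\geq5$. So $w=0$ gives $C=0$, and there remains $A_+(\frac12y^3w\varpi)=A_-(yw\varpi)$. This forces $A_+(\m)=A_-=0$ unless $q=3$. If $q=3$, the solutions form a line. The maps $A_+|_{\cO_K}$ and $E_-$ account for $X_1$.
\end{proof}

\begin{Cor}\label{cor:kill}
Let $G$ be residually split, of any rank. A character which kills all non-simple positive roots belongs to $X_1$.
\end{Cor}

\begin{proof}
After subtracting an element of $X_1$, it kills all positive roots. By the rank $1$ case, the root groups generate each factor of $T_1$ topologically, and hence all of $P$.
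\end{proof}

\section{Computation in higher rank}\label{sec:higher}

Here $G$ is residually split and $r\geq2$. We first construct the characters counted by $\eps_1$. We then bound $\eps$ according to the edges of $\Pi$.

\subsection{Residues of rank \texorpdfstring{$2$}{2}}

Let $F$ be the facet of $\bc$ on which the two ends of a multiple edge vanish. The reductive quotient of the parahoric group of $F$ is split, of type $B_2$ or $G_2$, and $P$ maps onto a maximal unipotent subgroup $\overline U$ of it. The kernel contains $T_1$ and the $U_\psi$ with $\psi>0$ on $F$. Let $\alpha$ and $\beta$ be the short and long simple roots of this quotient.

Chevalley's relations present $\overline U$. They are (R1)--(R6) with $e=1$, read over $\kappa$. If $q=2$, the identity $y^2=y$ gives a character of $\overline U$ which is non-trivial exactly on the root groups of $\alpha+\beta$ and $2\alpha+\beta$. If $q=3$ and the edge is triple, the identity $y^3=y$ gives a character which is non-trivial exactly on those of $\alpha+\beta$ and $3\alpha+\beta$.

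We call their pull-backs to $P$ the \textbf{edge characters}. Distinct edges involve distinct non-simple roots. So these characters span a space $X_2$ of dimension $\eps_1$, with $X_1\cap X_2=0$. In particular $\eps\geq\eps_1$.

The next lemma is a standard argument in the theory of Kac--Moody groups; compare \cite{AM}.

\begin{Lem}\label{lem:cox}
In an irreducible affine root system of rank at least $2$, let $\psi$ be a non-simple positive root. There is a facet $F$ of codimension $2$ such that $\psi$ is a non-simple positive root of the finite system of roots vanishing on $F$.
\end{Lem}

\begin{proof}
Among the alcoves on which $\psi>0$ and which have $\psi=0$ as a wall, let $\bc'$ be closest to $\bc$. Then $\bc'\neq\bc$, so some other wall of $\bc'$ separates it from $\bc$. These two walls contain a facet $F$ of $\bc'$ of codimension $2$. The projection of $\bc$ on the residue of $F$ is strictly closer to $\bc$ than $\bc'$, and $\psi$ is positive on it. So $\psi=0$ is not one of its walls.
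\end{proof}

\subsection{Simple and double edges}

Fix a character $\chi$ of $P$.

\begin{Lem}\label{lem:sim}
Let $\phi,\phi'$ be positive roots.
\begin{enumerate}
\item If their gradients are as in {\rm(R1)}, then $\chi$ kills $\phi+\phi'$.
\item If they are as in {\rm(R2)}, with $\phi$ long, then $\phi+\phi'\sim\phi+2\phi'$. If $q>2$, both are killed.
\end{enumerate}
\end{Lem}

\begin{proof}
The first point is clear. In (R2), $\chi$ takes opposite values on the two factors. If the long parameter is fixed with minimal valuation, the first factor runs through $U_{\phi+\phi'}$. If the short one is fixed with minimal valuation, the second factor runs through $U_{\phi+2\phi'}$. This gives the equivalence.

If $q>2$, choose $\zeta\in\cO_K^\times$ with $\zeta-1\in\cO_K^\times$, and replace $(y,y',z)$ by $(\zeta y,\zeta^2y',\zeta^{-1}z)$. The first factor is unchanged, and the parameter of the second is multiplied by $\zeta$. So $\chi$ kills $\phi+2\phi'$.
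\end{proof}

\begin{Prop}\label{prop:double}
Suppose that $\Pi$ has no triple edge. If $\Pi$ is simply laced, or $q>2$, or $r\geq3$, then $\eps=\eps_1$.
\end{Prop}

\begin{proof}
In the first two cases, Lemmas \ref{lem:cox} and \ref{lem:sim} show that $\chi$ kills all non-simple positive roots. We conclude by Corollary \ref{cor:kill}.

Suppose that $q=2$, that $r\geq3$ and that there is a double edge. Let $\Psi'$ be the set of short roots if $\Phi$ has type $C_r$, and the set of long roots otherwise. It is an irreducible affine system of type $D_r$, where $D_3=A_3$. Its basis $\Pi'$ has $r+1$ elements and contains $\Pi\cap\Psi'$. By Lemmas \ref{lem:cox} and \ref{lem:sim}(1), $\chi$ kills every positive root of $\Psi'$ outside $\Pi'$.

In the classical types, $\Pi\setminus\Psi'$ has one element for each double edge. So $\Pi'\setminus\Pi$ has $\eps_1$ elements.

In type $F_4$, let $\beta$ be the long end of the double edge, followed by the short vertices $\alpha_1,\alpha_2,\dots$ of $\Pi$. Then $\Pi'\setminus\Pi$ consists of the roots $\beta+2(\alpha_1+\dots+\alpha_j)$. For $j\geq2$, such a root is equivalent to $(\beta+\alpha_1)+(\alpha_2+\dots+\alpha_j)$, which is killed by Lemma \ref{lem:sim}(1). One root remains, and $\eps_1=1$.

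In all cases there remain $\eps_1$ roots $\psi$, and $\chi$ kills each $\psi^+$. So the characters killing all these $\psi$ form a subspace of codimension at most $\eps_1$. Such a character kills every non-simple positive root. Indeed, we apply Lemma \ref{lem:cox}: in a residue of type $B_2$, one of the two equivalent non-simple roots lies in $\Psi'$. Hence $\eps\leq\eps_1$.
\end{proof}

\subsection{The groups \texorpdfstring{$\Sp_4$, $\SU_4$ and $\SU_5$ when $q=2$}{Sp4, SU4 and SU5 when q=2}}\label{sec:C2}

These three groups have the same walls. After multiplying roots by positive constants, we may write
$$\Psi=\{\pm2\xi_i+l,\ \pm\xi_1\pm\xi_2+l:\ l\in\Z\},\qquad\alpha_0=1-2\xi_1,\quad\alpha_1=\xi_1-\xi_2,\quad\alpha_2=2\xi_2 .$$
We call these two kinds of roots \textbf{axial} and \textbf{diagonal}. The axial roots are the long ones in $\Sp_4$, and the rescaled short ones in $\SU_4$ and $\SU_5$. In $\SU_5$, we number $\Pi$ so that $U_{\alpha_2}$ is of the form $U_+$; then $U_{\alpha_0}$ is of the form $U_-$. Put $\gamma=1-\xi_1+\xi_2$.

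\begin{Prop}\label{prop:C2}
For these groups, with $q=2$, we have $\eps=2+\eps_2$. Every character kills $\alpha_1^+$. A character lies in $X_1\oplus X_2$ if and only if it kills $\alpha_2^+$.
\end{Prop}

\begin{proof}
\textbf{Upper bound.} In all three groups, Lemma \ref{lem:sim}(2) says that $\mu=\phi+\phi'$ and $\nu=\phi+2\phi'$ are equivalent whenever $\phi$ is axial, $\phi'$ is diagonal, both are positive and their angle is $3\pi/4$. Here are the eight pairs of gradients, with $\phi$ and $\phi'$ minimal.
$$
\begin{array}{|c|c|c|c|c|}\hline
&\phi&\phi'&\mu&\nu\\\hline
1&2\xi_2&\xi_1-\xi_2&\xi_1+\xi_2&2\xi_1\\
2&1-2\xi_1&\xi_1-\xi_2&1-\xi_1-\xi_2&1-2\xi_2\\
3&2\xi_2&1-\xi_1-\xi_2&\gamma&\alpha_0^+\\
4&1-2\xi_1&\xi_1+\xi_2&\gamma&\alpha_2^+\\
5&2\xi_1&\gamma&1+\xi_1+\xi_2&\alpha_2^{++}\\
6&2\xi_1&1-\xi_1-\xi_2&\alpha_1^+&2-2\xi_2\\
7&1-2\xi_2&\xi_1+\xi_2&\alpha_1^+&1+2\xi_1\\
8&1-2\xi_2&\gamma&2-\xi_1-\xi_2&\alpha_0^{++}\\\hline
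\end{array}
$$
For $j\geq1$, the pairs $(\phi,\phi'+j)$ and $(\phi+2j,\phi')$ give $\mu+j\sim\nu+2j\sim\mu+2j$. By continuity $\chi$ kills $\mu+1$, and so it kills $\nu+1\sim\mu+1$. Lines 1 and 7 then show that it kills $\alpha_1^+$.

So the only non-simple roots that may survive are those in the last two columns of lines 1 to 4. They fall into three classes under $\sim$, and each class imposes at most one linear condition. The first two classes are accounted for by $X_2$. The third is $\{\gamma,\alpha_0^+,\alpha_2^+\}$. It remains to decide whether it can survive.

It cannot if $\eps_2=0$. For $\Sp_4$ over $\Q_2$, the group $U_{\alpha_2^+}$ consists of squares. For $\SU_4$ with $s=1$, we have $\Tr(\m_L)=\m_K$, so (R3) gives $[U_{\alpha_0},U_{\alpha_2}]=U_\gamma$. For $\SU_5$ with $s=1$, apply Proposition \ref{prop:su3}.

\textbf{Construction when $\eps_2=1$.} For $i=0,2$, choose a character of $U_{\alpha_i}/U_{\alpha_i^{++}}\simeq\F_2^2$ which is non-trivial on $U_{\alpha_i^+}$. On $U_\gamma$, take the character with kernel $U_{\gamma^+}$. On the five other root groups, take $0$.

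Let $t_1,t_2$ be the first two entries of an element of the diagonal torus. On $T_1$, take $\theta_K(t_1t_2)$ for $\Sp_4$, $\theta_L(t_1)$ for $\SU_4$, and $\theta_L(t_1t_2)$ for $\SU_5$. We check the conditions of Lemma \ref{lem:pres}.

\emph{Conjugation.} The group $T_1$ acts trivially on $U_{\alpha_i}/U_{\alpha_i^{++}}$. In $\Sp_4$ it acts by squares of principal units. In $\SU_4$ we have $t_1t_2\in K$, so $t_1/t_2$ and $t_1\bar t_2$ lie in $1+\m_L^2$. In $\SU_5$ our characters depend only on the leading terms of $u$ and $z$.

\emph{Relation} (R2). In lines 3 and 4, each of the two factors has value $1$ exactly when both parameters have minimal valuation. In the other lines both factors have value $0$.

\emph{Relation} (R3). For orthogonal diagonal roots $\phi,\phi'$, the commutator lies in $U_{(\phi+\phi')^+}$: its parameter is $2yz$, $0$ or $yz-\bar y\bar z$ in the three groups. The only sums that matter are $\alpha_0^+$ and $\alpha_2^+$, so these commutators have value $0$.

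For orthogonal axial roots, only the pair $\alpha_0,\alpha_2$ matters, and we need $[U_{\alpha_0},U_{\alpha_2}]\subset U_{\gamma^+}$. In $\Sp_4$ the two groups commute. In $\SU_4$ we have $\Tr(\m_L)\subset\m_K^2$. In $\SU_5$ the parameter lies in $\m_L^{s+1}$, whereas $U_\gamma$ is parametrized by $\m_L$.

\emph{Opposite roots.} By Propositions \ref{prop:sl2} and \ref{prop:su3}, we need the character of $T_1$ to restrict to $\theta$ on the axial coroots and to $0$ on the diagonal ones. In $\Sp_4$ and $\SU_5$, the axial coroots are $(t,1)$ and $(1,t)$, and the diagonal ones are $(t,t^{-1})$ and $(t,\bar t)$, with $\bar t=t$ for $\Sp_4$. In $\SU_4$, the axial coroots are $(t,t^{-1})$ and $(t,\bar t)$, and the diagonal ones are $(t,1)$ and $(1,t)$ with $t\in K$. The condition holds in each case.
\end{proof}

\subsection{The triple edge}

\begin{Prop}\label{prop:G2}
If $\Phi$ has type $G_2$, then $\eps=\eps_1$.
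\end{Prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the short and long ends of the triple edge, and take their common zero as origin. The third simple root is $\alpha_0=1-3\alpha-2\beta$ if $e=1$, and $\alpha_0=1-2\alpha-\beta$ if $e=3$. We show that, modulo $X_2$, a character $\chi$ kills all non-simple positive roots. We use two remarks.

(a) If $e=1$ or $p\neq2$, conjugation by $T_1$ shows that $\chi$ kills $\psi+1$ for every positive short root $\psi$. Use a coroot pairing to $1$ with $\psi$ in the first case, and the coroot of $\psi$ in the second.

(b) If $e=3$, the $\cO_K$-span of $\m_L*\cO_L$ is $\m_L$. Indeed $y*1=\Tr(y)-y$, so $\varpi_L*1$, $\varpi_L^2*1$ and $\varpi_L^2*\varpi_L=\Theta(\varpi_L)(\varpi_L*1)$ have valuations $1$, $2$ and $3$. It follows that $\Theta(\cO_L)$ spans $\cO_L$, which is also clear if $e=1$.

\textbf{Long roots.} They form an affine system of type $A_2$, with basis $\beta$, $3\alpha+\beta$ and $\nu=e-3\alpha-2\beta$. As before, $\chi$ kills all other positive long roots. In particular it vanishes on the last factor of (R4). If $e=1$, then $\nu$ is simple.

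If $p\neq3$, then (R5) kills $3\alpha+\beta=\alpha+(2\alpha+\beta)$. When $e=3$, it also kills $\nu=\alpha_0+(2-\alpha-\beta)$.

Let $p=3$. If $e=3$, apply (R4) to $\alpha_0$ and $3\alpha+\beta$. The first two factors belong to the roots $1+\alpha$ and $2-\alpha-\beta$, which are killed by (a). So $\nu$ is killed.

If $q=3$, we subtract a multiple of the edge character to kill $3\alpha+\beta$. If $q>3$, apply (R4) to $\alpha$ and $\beta$, and replace $(y,z)$ by $(\zeta y,c\zeta^{-1}z)$, with $\zeta\in\cO_K^\times$ and $c\in\cO_K$. The first three parameters are multiplied by $c$, $c\zeta$ and $c\zeta^2$. Three values of $\zeta$ with distinct residues give an invertible Vandermonde matrix, so $\chi$ kills $3\alpha+\beta$.

\textbf{Short roots.} Now all non-simple positive long roots are killed, and only the first two factors of (R4) matter. By (b) and the proof of Lemma \ref{lem:sim}, we have $\phi+\phi'\sim\phi+2\phi'$ for $\phi$ long and $\phi'$ short, positive and at angle $5\pi/6$. Both are killed if $q>2$.

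If $e=3$, the long factors of (R6) lie in groups of non-simple roots. So (b), applied to the pairs $(\alpha_0,\alpha)$, $(\alpha_0,\alpha+\beta)$ and $(1+\alpha,\alpha+\beta)$, kills
$$1-\alpha-\beta,\qquad1-\alpha,\qquad1+2\alpha+\beta .$$
If $e=1$, the last of these is killed by (a). So if $q=2$, we can subtract a multiple of the edge character to kill $2\alpha+\beta$. For every $q$, the roots $\alpha+\beta\sim2\alpha+\beta$ are now killed.

If $e=1$, the pairs $(\alpha_0,2\alpha+\beta)$, $(\alpha_0+\beta,\alpha)$ and $(\alpha_0,\alpha+\beta)$ give
$$1+\alpha\ \sim\ 1-\alpha-\beta\ \sim\ 1-2\alpha-\beta\ \sim\ 1-\alpha,$$
and $1+\alpha$ is killed by (a). If $e=3$, the pairs $(3\alpha+\beta,\alpha_0)$ and $(\beta,1-\alpha-\beta)$ give $1+\alpha\sim2-\alpha-\beta$ and $\alpha_0^+\sim1-\alpha$, so these are killed too. This covers the six short gradients.
\end{proof}

\section{Unramified descent}\label{sec:descent}

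Now $\sigma$ acts non-trivially on $\Pi$, and the root groups are again taken over $\breve K$. By the tables \cite[4.3]{Ti}, $\Phi$ is reduced and is not of type $F_4$ or $G_2$. If $r=1$ or $\Pi$ has a double edge, then $\sigma$ is the unique non-trivial symmetry of $\Pi$, and it has order $2$. For $r=1$ we regard all roots as long.

\subsection{The graded Lie ring}

Call \textbf{weight} a positive root or a positive integer $j$, viewed as a constant function, and put $\g_j=\breve T_j/\breve T_{j+1}$. A weight is a sum of simple roots, and their number is its \textbf{height}. The constant $1$ has height at least $2$.

Let $\breve P_n$ be generated by the $U_\psi$ and $\breve T_j$ of height at least $n$. Up to reindexing, this is the Moy--Prasad filtration at the point of $\bc$ where all simple roots are equal. We have $[\breve P_i,\breve P_j]\subset\breve P_{i+j}$, and $\n_n=\breve P_n/\breve P_{n+1}$ is the direct sum of the $\g_\psi$ of height $n$. Frobenius acts semilinearly on $\n_n$, and $P_n=\breve P_n^\sigma$ satisfies $P_n/P_{n+1}=\n_n^\sigma$ (see \cite[\S2]{PR} or \cite{KP}).

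The relations (R1)--(R3), formula \eqref{eq:sl2} and the action of $T$ on root groups show that the bracket induced by commutators is $k$-bilinear, and that it adds weights.

The \textbf{depth} of a non-zero character $\chi$ is the largest $n$ with $\chi(P_n)\neq0$. On $P_n$ we then have $\chi=\Tr_{\kappa/\F_p}\circ\ell$, for a unique $k$-linear form $\ell$ on $\n_n$ commuting with $\sigma$.

\begin{Lem}\label{lem:first}
Suppose that $\chi$ has depth $n\geq2$. Then $\ell$ vanishes on all brackets. Moreover $p=2$, $n\geq3$, either $r=1$ or $\Pi$ has a double edge, and $\ell$ is supported on long roots. If $\Phi$ has type $B_r$ with $r\geq3$, then $n=3$.
\end{Lem}

\begin{proof}
For $\sigma$-fixed $v\in\n_i$ and $w\in\n_{n-i}$, we have $\Tr\,\ell([v,w])=0$. Scaling $v$ by $\kappa$ gives $\ell([v,w])=0$. Since fixed vectors span, $\ell$ vanishes on all brackets.

By \eqref{eq:sl2}, the spaces $\g_j$ are spanned by brackets. If $r=1$ and $p\neq2$, then $\g_{\psi+1}=[\g_1,\g_\psi]$, because the coroot acts by squares.

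If $r\geq2$, apply Lemma \ref{lem:cox}. By (R1) and (R2), the space of a root $\phi+\phi'$ in a residue of type $A_2$ or $B_2$ is a bracket. By (R3), so is that of the long root $\phi+2\phi'$, unless $p=2$. This proves the second sentence.

In type $B_r$ with $r\geq3$, the same argument in the system $\Psi'$ of long roots leaves only $\Pi'\setminus\Pi$. This set consists of the roots $2\alpha+\beta$ attached to the double edges, which have height $3$.
\end{proof}

So $\eps=0=\eps_1+\eps_2$, unless $p=2$ and either $r=1$ or $\Pi$ has a double edge. We assume this for the rest of the section.

\subsection{A second-order relation}

Let $\chi$ have depth $n\geq3$. The group $\breve P_{n-1}/\breve P_{n+1}$ is abelian. Two weights with the same gradient have heights differing by at least $2$. So the root groups and the torus split this group, compatibly with $\sigma$, as $\n_{n-1}\oplus\n_n$. On $P_{n-1}$ we can thus write $\chi=\Tr_{\kappa/\F_2}\circ(\ell'+\ell)$, with $\ell'$ a linear form on $\n_{n-1}$ commuting with $\sigma$.

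Let $N\subset\breve P_n$ be the preimage of the span of the brackets in $\n_n$. The form $\ell'+\ell$ is trivial on $N$, and $\breve P_{n-1}/N$ is central in $\breve P/N$. Hence the commutator induces a \emph{biadditive} map
\begin{equation}\label{eq:biadd}
\n_1\times\n_{n-2}\longrightarrow\breve P_{n-1}/N .
\end{equation}
Choose bases $e_\alpha$ of the lines $\g_\alpha$, for $\alpha\in\Pi$, such that $\sigma e_\alpha=e_{\sigma\alpha}$.

Suppose that $n\geq4$. By (R1)--(R3), \eqref{eq:sl2} and the action of $T$, the map \eqref{eq:biadd} is given on $\g_\alpha\times\n_{n-2}$ by
\begin{equation}\label{eq:D}
(ye_\alpha,u)\longmapsto y\,[e_\alpha,u]+y^2D_\alpha u ,
\end{equation}
where $D_\alpha:\n_{n-2}\to\n_n$ is linear. It maps $\g_\eta$ onto $\g_{\eta+2\alpha}$ if $\eta$ is a root with $\langle\eta,\alpha^\vee\rangle=-2$, and it is zero on the other weight spaces. Indeed, the terms that are quadratic in $u$ have height at least $2n-3>n$. The remaining corrections have weight at least $\alpha+\eta+1$, and so they too have height greater than $n$.

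\begin{Lem}\label{lem:second}
Let $n\geq4$ and $\alpha\in\Pi$. If $q>2$, then $\ell\circ D_\alpha=0$. If $q=2$, then $\ell(D_\alpha u)=\ell'([e_{\sigma\alpha},u])$ for all $u\in\n_{n-2}$.
\end{Lem}

\begin{proof}
Let $v=ye_\alpha$ with $y\in\F_q$ if $\sigma\alpha=\alpha$, and $v=ye_\alpha+y^qe_{\sigma\alpha}$ with $y\in\F_{q^2}$ otherwise. Then $v$ lifts to $P$. As in Lemma \ref{lem:first}, linearity in $u$ shows that $\ell'+\ell$ vanishes on the image of $(v,u)$ for all $u\in\n_{n-2}$. In the second case this reads
$$y\,\ell'([e_\alpha,u])+y^2\ell(D_\alpha u)+y^q\ell'([e_{\sigma\alpha},u])+y^{2q}\ell(D_{\sigma\alpha}u)=0 .$$
In the first case only the first two terms are present. Distinct automorphisms of a field are linearly independent, so we may take the coefficient of $y\mapsto y^2$.
\end{proof}

\begin{Prop}\label{prop:depth}
Every character of $P$ has depth at most $3$.
\end{Prop}

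\begin{proof}
Suppose that $n\geq4$. By Lemma \ref{lem:first}, $\Phi$ has type $C_r$ with $r\geq1$. Its elements are $\pm2\xi_i$ and $\pm\xi_i\pm\xi_j$. We have $\alpha_i=\xi_i-\xi_{i+1}$ for $0<i<r$ and $\alpha_r=2\xi_r$, and there are two possibilities:
\begin{itemize}
\item $e=1$, $\alpha_0=1-2\xi_1$, and $\sigma\alpha_i=\alpha_{r-i}$;
\item $e=2$, $r\geq2$, $\alpha_0=1-\xi_1-\xi_2$, and $\sigma$ is the reflection $\xi_1\mapsto1-\xi_1$, which exchanges $\alpha_0$ and $\alpha_1$.
\end{itemize}
Let $\psi$ be a long root with $\ell(\g_\psi)\neq0$. The gradients of the simple roots span and satisfy a relation with positive coefficients. So there is $\alpha\in\Pi$ with $\langle\psi,\alpha^\vee\rangle>0$, and in type $C_r$ this number is $2$. Thus $\eta=\psi-2\alpha$ is a positive long root, and $D_\alpha\g_\eta=\g_\psi$.

Put $\alpha'=\sigma\alpha$. By Lemma \ref{lem:second}, $q=2$ and $\ell'([e_{\alpha'},\g_\eta])\neq0$. In particular $\eta+\alpha'$ is a weight, which forces $\langle\eta,\alpha'^\vee\rangle=-2$.

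\textbf{First case: $\alpha$ is short.} Then $\mu=\eta+\alpha'$ is a short root with $\ell'(\g_\mu)\neq0$. Choose $\gamma\in\Pi$ with $\langle\mu,\gamma^\vee\rangle>0$.

If this number is $2$, then $\mu$ and $\gamma$ have the same gradient. So the gradients of the short simple roots $\gamma$ and $\alpha'$ differ by that of the long root $\eta$. This forces $e=2$ and $\{\gamma,\alpha'\}=\{\alpha_0,\alpha_1\}$. Hence $\gamma=\alpha$ and $\langle\eta,\alpha^\vee\rangle=2$, which is false.

So the number is $1$. Then $\eta'=\mu-\gamma$ is a positive short root, and $[e_\gamma,\g_{\eta'}]=\g_\mu$ by (R1) or (R2). Lemma \ref{lem:second}, applied to $\sigma\gamma$, gives $\ell(D_{\sigma\gamma}\g_{\eta'})\neq0$. But $D_{\sigma\gamma}\g_{\eta'}$ is zero or is the space of a short root. This contradicts Lemma \ref{lem:first}.

\textbf{Second case: $\alpha$ is long.} Then $\alpha$ and $\alpha'$ both have gradient opposite to that of $\eta$, so $\alpha'=\alpha$. Hence $e=2$, $\alpha=\alpha_r$ and $\psi\geq\alpha_r^+$. We get a contradiction by showing that $\chi$ vanishes on $U_{\alpha_r^+}^\sigma$.

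If $r\geq3$, the root groups with gradients in the span of $\xi_{r-1}$ and $\xi_r$ generate a residually split $K$-subgroup $\SU_4$. The root $\alpha_r$ is the middle vertex of its diagram, and Proposition \ref{prop:C2} applies.

Let $r=2$. Over the unramified quadratic extension $K'$ of $K$, the group $G$ is a residually split $\SU_4$, attached to an extension $L'/K'$ with invariant $s$. Put $\phi=\xi_1+\xi_2$, so that $\sigma\phi=1-\xi_1+\xi_2$.

If $s\geq2$, consider $\phi^\vee(y)\,\sigma(\phi^\vee(y))\in T_1$, for $y\in1+\m_{L'}$. It acts on $U_{\alpha_2}$ by $\N_{L'/K}(y)$. By \eqref{eq:tr} and since $K'/K$ is unramified, $\N_{L'/K}(y)-1$ is a uniformizer of $K$ for a suitable $y$. So $U^\sigma_{\alpha_2^+}\subset[P,P]$.

If $s=1$, consider the $\sigma$-stable group $U_\phi U_{\sigma\phi}U_{\alpha_2}$, in which $U_{\alpha_2}$ is central. For $u\in U_\phi(K')$, the class of $u\,\sigma(u)$ modulo $U_{\alpha_2}$ lifts to an element $\tilde u\in P$. We have $[\tilde u,\tilde u']=w\,\sigma(w)$, where $w=[u,\sigma u']$. By (R3) and \eqref{eq:tr}, $w$ runs through $U_{\alpha_2^+}(K')$. Since $\Tr_{K'/K}(\m_{K'})=\m_K$, we again get $U^\sigma_{\alpha_2^+}\subset[P,P]$.
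\end{proof}

\subsection{Characters of depth \texorpdfstring{$3$}{3}}

\begin{Prop}\label{prop:twisted}
If $r\geq2$, then $\eps=\eps_1$.
\end{Prop}

\begin{proof}
By the above, $\eps$ is the dimension of the space of forms $\ell$ on $\n_3$ which come from characters. By the proof of Lemma \ref{lem:first}, such a form is supported on the roots $2\alpha+\beta$, where $\alpha$ and $\beta$ are the short and long ends of a double edge.

The double edges form a single $\sigma$-orbit; fix one. Let $\kappa_\alpha,\kappa_\beta\in\{\F_q,\F_{q^2}\}$ be the fields of definition of its ends, and let $\kappa_1=\kappa_\alpha\kappa_\beta$. The orbit has $[\kappa_1:\kappa]$ elements. By (R2), we can choose bases so that \eqref{eq:biadd} sends $(ve_\alpha,we_\beta)$ to $vw\,e_{\alpha+\beta}+v^2w\,e_{2\alpha+\beta}$.

Put $c'=\ell'(e_{\alpha+\beta})$ and $c=\ell(e_{2\alpha+\beta})$. These lie in $\kappa_1$, and $c$ determines $\ell$. Taking $\sigma$-fixed vectors supported on the orbits of $\alpha$ and of $\beta$, we get
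\begin{equation}\label{eq:edge}
\Tr_{\kappa_1/\F_2}(c'vw+cv^2w)=0\qquad(v\in\kappa_\alpha,\ w\in\kappa_\beta).
\end{equation}
If $\kappa_\beta=\kappa_1$, this says that $c'v=cv^2$ on $\kappa_\alpha$. If $\kappa_\alpha=\kappa_1$, it says that $c'^2w^2=cw$ on $\kappa_\beta$. So $c=0$ unless $\kappa_\alpha$ or $\kappa_\beta$ is $\F_2$, that is, unless $q=2$ and one end is fixed. In that case each $c\in\kappa_1$ occurs in \eqref{eq:edge} with a unique $c'$.

Conversely, let $(c',c)$ satisfy \eqref{eq:edge}. Write the image of $g\in P$ in the reductive quotient attached to the edge as
$$x_\alpha(v)\,x_\beta(w)\,x_{\alpha+\beta}(y)\,x_{2\alpha+\beta}(z),\qquad v\in\kappa_\alpha,\quad w\in\kappa_\beta,\quad y,z\in\kappa_1 .$$
In a product of two such elements, the pairs $(y,z)$ add up, apart from a term of the form $(vw,v^2w)$. So $g\mapsto\Tr_{\kappa_1/\F_2}(c'y+cz)$ is a character, and it realizes $c$. These characters form a space of dimension $[\kappa_1:\F_2]=\eps_1$.
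\end{proof}

We again denote this space by $X_2$, and we put $X_2=0$ whenever $\eps_1=0$.

\begin{Prop}\label{prop:quat}
If $r=1$, then $\eps=\eps_2$.
\end{Prop}

\begin{proof}
Here $G=\SL_1(D)$, with $D=K'\oplus K'\varpi_D$ and $\varpi_D^2=\varpi_K$, where $K'/K$ is unramified quadratic with residue field $\kappa'$. We have $P_n=G(K)\cap(1+\varpi_D^n\cO_D)$. The map $1+\varpi_K(y+z\varpi_D)\mapsto(y,z)$ identifies $P_2/P_4$ with $\kappa\times\kappa'$. As $p=2$, the group $\Frat(P)$ is generated by squares, and it contains $P_4$ by Proposition \ref{prop:depth}.

Let $g=1+\varpi_Ky+z\varpi_D\in P$. Then $\Tr(y)\equiv\N(z)$ modulo $\m_K$, and every residue of $z$ occurs. From $g^2=\mathrm{Trd}(g)g-1$, the image of $g^2$ in $\kappa\times\kappa'$ is
$$\big(\N(z),\ (c+\N(z))z\big),\qquad\text{where }c\in\kappa\text{ is the residue of }2/\varpi_K .$$
If $K=\Q_2$, these elements span $\kappa\times0$, so $\eps=2$. Otherwise some $z\in\kappa'^\times$ has $\N(z)\neq c$. Replace $z$ by $\zeta z$ with $\N(\zeta)=1$, and subtract. These $\zeta$ generate the ring $\kappa'$, so the differences span $0\times\kappa'$. Hence $\Frat(P)=P_2$.
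\end{proof}

\section{Generating set of a maximal pro-\texorpdfstring{$p$}{p} subgroup}\label{sec:gen}

\subsection{The Frattini subgroup and the minimal number of generators}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $d(P)=m(r+1)+\eps$. For residually split groups, $\eps=\eps_1+\eps_2$ by Propositions \ref{prop:sl2} and \ref{prop:su3} if $r=1$, and by Propositions \ref{prop:double}, \ref{prop:C2} and \ref{prop:G2} if $r\geq2$. For the other groups, this follows from Lemma \ref{lem:first} and Propositions \ref{prop:twisted} and \ref{prop:quat}.
\end{proof}

\begin{Cor}
We have $\Frat(P)=P_2$ if and only if $\eps_1=\eps_2=0$, and in particular whenever $q\geq5$. In that case, a family of elements of $P$ is a minimal generating set if and only if it maps to an $\F_p$-basis of $\big(\bigoplus_{\alpha\in\Pi}\g_\alpha\big)^\sigma$.
\end{Cor}

\begin{Rq}[Summary in terms of the classification]
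For $q=2$ and $r\geq2$, with the names of \cite[\S4]{Ti}, the non-zero values of $\eps_1$ are as follows.
$$
\begin{array}{|c|l|}\hline
\eps_1&\text{Type}\\\hline
2&C_r,\ C\text{-}B_r,\ C\text{-}BC_r,\ {}^2C_2,\ {}^2C\text{-}B_2\\
1&B_r,\ B\text{-}C_r,\ {}^2B_r,\ {}^2B\text{-}C_r\ (r\geq3),\ F_4,\ F_4^I,\ G_2,\ G_2^I\\\hline
\end{array}
$$
For example, $d(P)=5$ for $\Sp_4(\Q_2)$, whereas $d(P)=6$ for $\Sp_4(\F_2((t)))$.
\end{Rq}

\subsection{Other isogeny types}\label{sec:isogeny}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\pi:G\to G'$ be the isogeny and let $T'=\pi(T)$. A pro-$p$ subgroup of $G'(K)$ stabilizes a facet of the building over $K$. It then stabilizes an alcove, since the number of alcoves around a facet is $1$ modulo $p$. So we may take for $P'$ a pro-$p$ Sylow of the stabilizer of $\bc$.

The group $G(K)$ is transitive on $\sigma$-stable alcoves. By Lang's theorem, the stabilizer of $\bc$ in $G(K)$ is transitive on the $\sigma$-stable apartments containing $\bc$. So the subgroup of $G'(K)$ which stabilizes $\bc$ and normalizes $T'$ maps onto $A$. The kernel is $\pi(T(K)_b)$, where the index $b$ denotes the maximal bounded subgroup. Let $M$ be a pro-$p$ Sylow of this subgroup. We obtain
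$$P'=\pi(P)M,\qquad\pi(P)\cap M=\pi(T_1),\qquad M/\pi(T_1)=A_p .$$
Also $P\cap\ker\pi\subset T_1$. If $p$ is prime to the order of $Z$, then $A_p=1$ and $P'\simeq P$.

In general, a character of $P'$ is a pair formed by an $M$-invariant $\chi\in X$ and a character $\chi_M$ of $M$ with $\chi_M\circ\pi=\chi$ on $T_1$. Hence $d(P')=d(A_p)+\dim Y$, where $Y$ is the space of those $\chi$ that occur in such a pair.

The spaces $X_1$ and $X_2$ are $M$-stable, and their elements vanish on $T_1$. So $Y$ contains $X_1^M\oplus X_2^M$. The group $M$ permutes the lines $\g_\alpha$, and the stabilizer of a line acts trivially on it because $k^\times$ has no $p$-torsion. Thus $\dim X_1^M=m\,\mathrm{Card}(\Pi/A_p)$. The same argument for the lines $\g_{2\alpha+\beta}$ attached to the edges gives $\dim X_2^M=\eps'_1$; this is clear for a triple edge. If $\eps_2=0$, then $X=X_1\oplus X_2$ and we are done.

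Suppose that $\eps_2\neq0$ and that $p$ divides the order of $Z$. By the table, either $G'$ is adjoint, or $G'=\SU_4/\mu_2$.

\textbf{First case: $G'$ is adjoint.} If $G$ is residually split, then $M$ contains the pro-$p$ Sylow of $T'(K)_b$, which acts on each root group through all principal units. So an invariant character kills $\alpha^+$ for $\alpha\in\Pi$ if $G=\SL_2$, kills $\alpha_2^+$ if $G$ is $\Sp_4$ or $\SU_4$, and has $A_+(\m_L)=0$ if $G=\SU_3$ and $q=3$. By Propositions \ref{prop:sl2}, \ref{prop:su3} and \ref{prop:C2} and their proofs, it lies in $X_1\oplus X_2$.

If $G=\SL_1(D)$, conjugation by $t\in1+\m_{K'}$ multiplies the coefficient of $\varpi_D$ by $t/\bar t$. So an invariant character vanishes on $P_3$, and it lies in $X_1$ by the proof of Proposition \ref{prop:quat}.

\textbf{Second case: $G'=\SU_4/\mu_2$, $q=2$ and $s\geq2$.} Here $G'$ is a quasi-split $\mathrm{SO}_6$, and $T'(K)_b=\cO_K^\times\times\cO_K^\times\times L^1$, where $L^1=\{t/\bar t\}$. The spinor norm maps this pro-$2$ group onto $A=K^\times/K^{\times2}$, so it equals $M$.

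It acts on the axial root groups through $\cO_K^\times L^1\subset1+\m_L^2$. Hence it fixes the character $\chi$ constructed in Proposition \ref{prop:C2}. The simple axial and diagonal coroots map to $(1,\N(t),t/\bar t)$ and $(t,t^{-1},1)$ respectively. By \eqref{eq:tr}, $\theta_K\circ\N=\theta_L$. So $\chi_M(c_1,c_2,z)=\theta_K(c_1c_2)$ agrees with $\chi$ on $T_1$. Therefore $\chi\in Y$, and $\eps'_2=1$.
\end{proof}

\end{document}
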